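\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exe}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}_{g,1}}
\newcommand{\T}{\mathcal{T}_{g,1}}
\newcommand{\D}{D_{g,1}}
\newcommand{\Sp}{Sp_{2g}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{The Casson invariant on large subgroups of the mapping class group and Perron's conjecture at every level}
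\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perron conjectured that the Casson invariant vanishes modulo $d$ on the elements of the Torelli group that are products of $d$-th powers of Dehn twists. This was known to fail for primes $d\geq5$. We prove that on these elements the Casson invariant takes every integer value, for every $d$ and every genus $g\geq2$. More generally, it takes every value on the intersection of any term of the Johnson filtration with any subgroup whose symplectic image has finite index. We then determine which finite type invariants do satisfy Perron's conjecture: away from finitely many primes, they are those which do not involve the Casson invariant. We also answer a question of Faes on the Johnson filtration, and a question of Sato on the abelianization of the (mod $d$) Torelli group in the remaining case $4\mid d$.
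\end{abstract}

\section*{Introduction}

In 1904 H. Poincar\'e glued two handlebodies of genus two and obtained a manifold which has the homology of the $3$-sphere but is not simply connected. Half a century later, the work of V. Rohlin gave a $\Z/2$-valued invariant that detects this manifold, and in 1985 A. Casson lifted it to an integer $\lambda$. Since the work of S. Morita \cite{mor1,mor2}, a basic problem has been to understand what the gluing map must look like for $\lambda$ to take a given value.

Let $\M$ be the mapping class group of a surface $\Sigma_{g,1}$ of genus $g$ with one boundary component, $\Psi:\M\to\Sp(\Z)$ its action on homology, and $\T=\ker\Psi$ the Torelli group. Twisting the standard Heegaard splitting of $\mathbf S^3$ by $\varphi\in\M$ gives a manifold $S^3_\varphi$. As $g$ varies, the Torelli groups produce the set $\mathcal S^3$ of all integral homology spheres, and we write $\lambda(f)=\lambda(S^3_f)$ for $f\in\T$. The (mod $d$) Torelli groups $\M[d]=\ker(\M\to\Sp(\Z/d))$ produce a set $\mathcal S^3[d]$ of $\Z/d$-homology spheres. For $g\geq2$ one has $\M[d]=\T\cdot\D[d]$, where $\D[d]$ is the subgroup generated by the $d$-th powers of Dehn twists.

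\begin{defi*}
An invariant $F:\mathcal S^3\to\Z$ has \emph{Perron's property at level $d$} if there is an invariant $\gamma:\mathcal S^3[d]\to\Z/d$ such that, in every genus,
$$\gamma(S^3_{fm})=F(S^3_f)\bmod d\qquad\text{for all } f\in\T,\ m\in\D[d].$$
\end{defi*}

In 2008, B. Perron \cite{per} conjectured that $\lambda$ vanishes modulo $d$ on $\T\cap\D[d]$ and that it has this property, for $g\geq3$ and $d\geq5$ a prime, or more generally $d$ coprime to $6$ (see \cite[Section 6.1]{riba}). In \cite[Theorem 4]{riba}, R. Riba disproved the conjecture for primes $d\geq5$ by a cohomological computation in genus $g\geq4$; see also W. Pitsch and R. Riba \cite{PR1}. Since $\D[d]$ shrinks when $d$ is replaced by a multiple, this does not decide the composite levels. Our first result covers all levels and is integral.

\begin{theorem}\label{thm_perron}
For all $g\geq2$ and $d\geq2$,
$$\lambda(\T\cap\D[d])=\Z.$$
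Moreover, for every $\varphi\in\M[d]$ and every $t\in\Z$, there is a factorization $\varphi=fm$ with $f\in\T$, $m\in\D[d]$ and $\lambda(f)=t$.
\end{theorem}

So the conjecture cannot be saved by raising the level or by reducing $\lambda$ modulo a smaller integer: it fails at every level even for the Rohlin invariant. Call a subgroup $G\leq\M$ \emph{large} if $\Psi(G)$ has finite index in $\Sp(\Z)$. The only feature of $\D[d]$ that matters here is that it is large. Denote by $\T=\M(1)\supset\M(2)\supset\cdots$ the Johnson filtration.

\begin{theorem}\label{thm_large}
Let $g\geq2$ and let $G\leq\M$ be a large subgroup. Then for every $k\geq1$,
$$\lambda(G\cap\M(k))=\Z.$$
\end{theorem}

For $G=\M$, R. Hain \cite{hain2} proved that $\lambda(\M(k))\neq0$ for all $k$. Surjectivity was known for $k\leq3$ by S. Morita and by G. Massuyeau and J.-B. Meilhan \cite{MM}, and for $k=4$ by Q. Faes \cite{faes}, who left open the case $k\geq5$. Theorem \ref{thm_large} settles this question. Applied to subgroups of finite index, it also shows that no finite quotient of $\M$ carries any information on the value of $\lambda$.

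It is then natural to ask which invariants do have Perron's property. The rational finite type invariants of homology spheres are the polynomials in $\lambda$ and in the coefficients of degree $\geq2$ of the logarithm of the LMO invariant. Given such an invariant $F$, let $F^\flat$ be the one obtained by substituting $0$ for the variable $\lambda$ (see Definition \ref{def_flat}).

\begin{theorem}\label{thm_ft}
For every $n\geq1$ there is an integer $N\geq1$ such that, for every finite type invariant $F:\mathcal S^3\to\Z$ of degree $\leq n$ and every $d\geq2$:
\begin{enumerate}[(i)]
\item $NF^\flat$ is integer-valued and has Perron's property at level $d$;
\item if $F$ has Perron's property at level $d$, then $NF\equiv NF^\flat \pmod d$.
\end{enumerate}
For $d$ coprime to $N$, the congruence in (ii) is also sufficient. In particular, if $F=F^\flat$ then $F$ has Perron's property at all levels coprime to $N$, and if $F\neq F^\flat$ then $F$ has it at only finitely many levels.
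\end{theorem}

We do not compute $N$, and at levels not coprime to $N$ we only obtain (i) and (ii).

Our last result concerns the abelianization of $\M[d]$ for $d$ even. M. Sato \cite{sato} computed it up to one $\Z/2$, the constant term of the Birman--Craggs--Johnson homomorphism. He showed that this term dies for $d=2$ and asked about the other even levels. A. Putman \cite[Theorem H]{put} answered the question for $4\nmid d$ and $g\geq5$. Let $H_d=H_1(\Sigma_{g,1};\Z/d)$, let $\B_i$ be the space of Boolean polynomials of degree $\leq i$ in $2g$ variables, and let $\Sp(\Z,d)$ be the congruence subgroup of level $d$.

\begin{theorem}\label{thm_ab}
For every $g\geq3$ and every even $d\geq2$ there is an exact sequence of abelian groups
$$0\longrightarrow(\B_2/\B_0)\oplus\Lambda^3H_d\longrightarrow H_1(\M[d];\Z)\longrightarrow H_1(\Sp(\Z,d);\Z)\longrightarrow0.$$
\end{theorem}

In the same way, we remove the hypothesis $4\nmid d$ from the construction of invariants out of trivial $2$-cocycles given in \cite[Theorem 3]{riba} and \cite{PR1}.

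The proof of Theorem \ref{thm_large} combines Morita's description of $\lambda$ as a secondary invariant of the signature with P. Deligne's theorem \cite{del} on the universal cover of $\Sp(\Z)$. It does not produce explicit mapping classes. The idea of comparing $\M$ with an algebraic group, on which the signature class cannot exist, is due to R. Hain \cite{hain1}; see \cite{HM} for a pro-$\ell$ version. Deligne's theorem was compared with finite quotients of mapping class groups by L. Funar and W. Pitsch \cite{FP}. It was applied to one eighth of the signature class, for high-dimensional manifolds, by M. Krannich and O. Randal-Williams \cite{KRW}. Part (i) of Theorem \ref{thm_ft} is an analogue for the LMO invariant of results of M. Lackenby \cite{lack} and P. Gilmer \cite{gil} on quantum invariants, and we borrow from them the use of congruent framings.

\subsection*{Structure of the paper}

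In \textbf{Section \ref{sec_prel}} we state the known results on which Theorem \ref{thm_large} rests. In \textbf{Section \ref{sec_split}} we show that, modulo $\M(k)$, a large subgroup contains a copy of a finite index subgroup of $\Sp(\Z)$. In \textbf{Section \ref{sec_casson}} we prove Theorems \ref{thm_large} and \ref{thm_perron}. In \textbf{Section \ref{sec_ft}} we prove Theorem \ref{thm_ft}. Finally, in \textbf{Section \ref{sec_level}} we prove Theorem \ref{thm_ab} and give the application to trivial cocycles.

\section{Preliminaries}\label{sec_prel}

Throughout, $g\geq2$. For a function $u$ from a group to an abelian group we set $\delta u(x,y)=u(x)+u(y)-u(xy)$.

\subsection{The symplectic group}

The group $\Sp(\Z)$ is finitely generated, and hence so are its subgroups of finite index.

\begin{teo}[J. Mennicke \cite{men}]\label{teo_men}
The $d$-th powers of the transvections generate $\Sp(\Z,d)$. Equivalently, $\Psi(\D[d])=\Sp(\Z,d)$.
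\end{teo}

\begin{teo}[{see \cite[\S16]{BMS}, \cite[Chapter IX]{marg}}]\label{teo_H1}
If $\Gamma\leq\Sp(\Z)$ has finite index and $V$ is a finite-dimensional representation of $\Gamma$ over $\Q$, then $H^1(\Gamma;V)=0$.
\end{teo}

Taking $V=\Q$, we see that $[\Gamma,\Gamma]$ has finite index. Hence the commutator subgroup of a large subgroup of $\M$ is large.

For $\Gamma\leq\Sp(\Z)$, denote by $\widetilde\Gamma$ its preimage in the universal cover of $\Sp(\mathbb R)$. It is a central extension of $\Gamma$ by $\pi_1(\Sp(\mathbb R))=\langle\zeta\rangle\cong\Z$.

\begin{teo}[P. Deligne \cite{del}]\label{teo_del}
Every subgroup of finite index in $\widetilde{\Sp(\Z)}$ contains $\zeta^2$.
\end{teo}

\begin{cor}\label{cor_del}
If $\Gamma\leq\Sp(\Z)$ has finite index, then $\zeta^2\in[\widetilde\Gamma,\widetilde\Gamma]$.
\end{cor}

\begin{proof}
The abelianization of $\widetilde\Gamma$ is finitely generated, hence residually finite. So $[\widetilde\Gamma,\widetilde\Gamma]$ is an intersection of finite index subgroups of $\widetilde\Gamma$. Each of these has finite index in $\widetilde{\Sp(\Z)}$ and therefore contains $\zeta^2$.
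\end{proof}

Denote by $\sign$ Meyer's signature $2$-cocycle on $\Sp(\Z)$, as well as its pull-back to any group over $\Sp(\Z)$. It vanishes when one argument is the identity. Its class is $\pm4$ times that of the above central extension \cite{mey,tur}. We use this in the following form: there is a function $\Phi:\widetilde{\Sp(\Z)}\to\Q$ with
\begin{equation}\label{eq_Phi}
\delta\Phi=\sign,\qquad\Phi(\zeta^j)=\pm4j.
\end{equation}

\subsection{The core of the Casson invariant}

Let $\pi=\pi_1(\Sigma_{g,1})$, let $H=H_1(\Sigma_{g,1};\Z)$ with its intersection form $\omega$, and let $H_\Q=H\otimes\Q$. The group $\M(k)$ is the kernel of the action of $\M$ on $\pi/\pi_{k+1}$, where $\pi_1=\pi$ and $\pi_{k+1}=[\pi,\pi_k]$. In particular $\M(2)$ is the kernel of the Johnson homomorphism $\tau:\T\to\Lambda^3H$.

\begin{teo}[S. Morita \cite{mor1,mor2}; see also \cite{MM,faes}]\label{teo_mor}
There are a crossed homomorphism $\kappa:\M\to H$ which vanishes on $\M(2)$, and a function $\mathfrak d:\M\to\Z$, such that:
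\begin{enumerate}[(a)]
\item $\delta\mathfrak d(\phi,\psi)=\omega(\kappa(\phi^{-1}),\kappa(\psi))+3\sign(\phi,\psi)$ for all $\phi,\psi\in\M$;
\item $\lambda(h)=-\mathfrak d(h)/24$ for all $h\in\M(3)$;
\item $\lambda(fh)=\lambda(f)+\lambda(h)$ for all $f\in\T$ and $h\in\M(2)$.
\end{enumerate}
\end{teo}

The signs in (a) and (b) depend on orientation conventions, and play no role below.

\section{Automorphisms of nilpotent quotients}\label{sec_split}

In this section we first recall how $\M/\M(k)$ embeds in a semidirect product. Then we show that the image of a large subgroup virtually contains a conjugate of the factor $\Sp(\Z)$.

\subsection{The Magnus expansion}

Fix $k\geq1$. Let $I$ be the augmentation ideal of $\Q\pi$ and set $P=\Q\pi/I^{k+1}$. Sending a free basis $x_i$ of $\pi$ to $1+[x_i]$ identifies $P$ with the tensor algebra of $H_\Q$ truncated above degree $k$. In this way $GL(H_\Q)$, and so $\Sp(\Z)$, becomes a subgroup of the group $\Aut(P)$ of algebra automorphisms. For $1\leq j\leq k$, let $U_j\lhd\Aut(P)$ be the subgroup acting trivially on $\Q\pi/I^{j+1}$. The following facts are standard (see \cite{kaw}).

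\begin{enumerate}[i)]
\item $\Aut(P)=U_1\rtimes GL(H_\Q)$ and $U_k=1$.
\item For $j<k$, the map $u\mapsto(u-id)|_{H_\Q}$ induces an isomorphism
$$U_j/U_{j+1}\cong V_j:=\Hom(H_\Q,H_\Q^{\otimes(j+1)}).$$
Under conjugation, $U_1$ acts trivially on $V_j$ and $GL(H_\Q)$ acts in the natural way.
\item The action $\rho:\M\to\Aut(P)$ has kernel $\M(k)$, and its projection to $GL(H_\Q)$ is $\Psi$. As $\M$ preserves $\Z\pi$, the image of $\rho(\M)\cap U_j$ in $V_j$ lies in the lattice $\Hom(H,H^{\otimes(j+1)})$.
\end{enumerate}

\subsection{Splitting over a subgroup of finite index}

\begin{prop}\label{prop_split}
Let $G\leq\M$ be large and $k\geq1$. Then $G$ contains a large subgroup $E$ such that $E\cap\T\subset\M(k)$.
\end{prop}

\begin{proof}
We prove the following statement by induction on $j=1,\dots,k$.
\begin{quote}
$(*_j)$ There are a conjugate $Q$ of $\rho(G)$ by an element of $U_1$, and a finite index subgroup $\Gamma\leq\Sp(\Z)$, such that $\Gamma\subset U_jQ$.
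\end{quote}
For $j=1$ take $Q=\rho(G)$ and $\Gamma=\Psi(G)$.

Assume $(*_j)$ with $j<k$, and let $L$ be the image of $Q\cap U_j$ in $V_j$. By ii), $L$ is unchanged when $Q$ is conjugated by an element of $U_1$. Hence, by iii), it is a finitely generated abelian group. For $\gamma\in\Gamma$ choose $w_\gamma\in U_j$ with $w_\gamma\gamma\in Q$. Conjugation by $w_\gamma\gamma$ preserves $Q\cap U_j$ and acts on $V_j$ as $\gamma$ does, so $L$ is $\Gamma$-stable. The class $\xi(\gamma)$ of $w_\gamma$ in $V_j/L$ does not depend on the choice, and the identity
$$(w_\gamma\gamma)(w_{\gamma'}\gamma')=w_\gamma(\gamma w_{\gamma'}\gamma^{-1})\,\gamma\gamma'$$
shows that $\xi:\Gamma\to V_j/L$ is a crossed homomorphism.

By Theorem \ref{teo_H1}, applied to $V_j/\Q L$, there is $v\in V_j$ such that
$$\xi(\gamma)+v-\gamma v\in\Q L/L\qquad\text{for all }\gamma\in\Gamma.$$
Choose $w\in U_j$ lifting $v$ and replace $Q$ by $wQw^{-1}$. This replaces $w_\gamma$ by $ww_\gamma(\gamma w^{-1}\gamma^{-1})$, and so $\xi(\gamma)$ by $\xi(\gamma)+v-\gamma v$. Thus we may assume that $\xi$ takes values in $\Q L/L$.

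The values of $\xi$ on a finite generating set of $\Gamma$ lie in $\frac1rL/L$ for some $r\geq1$. This is a finite $\Gamma$-submodule, so it contains all the values of $\xi$. The set $\Gamma'=\xi^{-1}(0)$ is the stabilizer of $0$ for the action $x\mapsto\gamma x+\xi(\gamma)$ on this finite set, hence a subgroup of finite index. For $\gamma\in\Gamma'$ we have $w_\gamma\in U_{j+1}(Q\cap U_j)$, and therefore $\gamma\in U_{j+1}Q$. This proves $(*_{j+1})$.

Since $U_k=1$, statement $(*_k)$ gives $u\in U_1$ and $\Gamma$ of finite index with $u^{-1}\Gamma u\subset\rho(G)$. Set $E=G\cap\rho^{-1}(u^{-1}\Gamma u)$. Then $\Psi(E)=\Gamma$. Moreover $\rho(E\cap\T)\subset u^{-1}\Gamma u\cap U_1=1$, so $E\cap\T\subset\M(k)$.
\end{proof}

\section{Trivial cocycles and the Casson invariant}\label{sec_casson}

On the subgroup $E$ just constructed, the first cocycle in Theorem \ref{teo_mor}(a) has a trivialization that factors through $\Psi$. What remains is the signature, to which Deligne's theorem applies.

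\begin{proof}[Proof of Theorem \ref{thm_large}]
We may assume that $k\geq3$. By Theorem \ref{teo_mor}(c), $\lambda$ is a homomorphism on $G\cap\M(k)$, so it is enough to find an element $h$ of this group with $\lambda(h)=\pm1$. Let $E\leq G$ be given by Proposition \ref{prop_split} and set $\Gamma=\Psi(E)$.

The crossed homomorphism $\kappa$ vanishes on $E\cap\T\subset\M(2)$. Hence its restriction to $E$ comes from a crossed homomorphism $\Gamma\to H$. By Theorem \ref{teo_H1} there is $v\in H_\Q$ with $\kappa(\phi)=\phi v-v$ for all $\phi\in E$. Define $b(\phi)=\omega(\phi v,v)$. Then $b$ vanishes on $E\cap\T$, and for $\phi,\psi\in E$,
\begin{align*}
\omega(\kappa(\phi^{-1}),\kappa(\psi))&=\omega(\phi^{-1}v-v,\psi v-v)\\
&=\omega(v,\phi\psi v)-\omega(v,\phi v)-\omega(v,\psi v)=\delta b(\phi,\psi).
\end{align*}
By Theorem \ref{teo_mor}(a), we get $\delta(\mathfrak d-b)=3\sign$ on $E$.

Consider the fiber product $\widehat E=E\times_\Gamma\widetilde\Gamma$ and the function
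$$\eta:\widehat E\longrightarrow\Q,\qquad\eta(\phi,x)=\mathfrak d(\phi)-b(\phi)-3\Phi(x).$$
By \eqref{eq_Phi} we have $\delta\eta=0$, that is, $\eta$ is a homomorphism.

By Corollary \ref{cor_del}, $\zeta^2$ is a product of commutators in $\widetilde\Gamma$. As $\widehat E\to\widetilde\Gamma$ is surjective, $[\widehat E,\widehat E]$ contains an element of the form $(h,\zeta^2)$. Then $\Psi(h)=Id$, so $h\in E\cap\T\subset G\cap\M(k)$ and $b(h)=0$. Since $\eta$ vanishes on commutators,
$$\mathfrak d(h)=3\Phi(\zeta^2)=\pm24.$$
By Theorem \ref{teo_mor}(b), $\lambda(h)=\mp1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_perron}]
By Theorem \ref{teo_men}, the group $\D[d]$ is large, and any $\varphi\in\M[d]$ can be written as $f_0m_0$ with $f_0\in\T$ and $m_0\in\D[d]$. Theorem \ref{thm_large} gives the first assertion. It also gives $h\in\D[d]\cap\M(2)$ with $\lambda(h)=t-\lambda(f_0)$. Then $\varphi=(f_0h)(h^{-1}m_0)$, and $\lambda(f_0h)=t$ by Theorem \ref{teo_mor}(c).
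\end{proof}

\begin{rem}
The bound $g\geq2$ is optimal in both theorems, because $\mathbf S^3$ is the only homology sphere with a Heegaard splitting of genus one. Also, in Theorem \ref{thm_large} it is not enough that $\Psi(G)$ be Zariski dense: a Zariski dense free subgroup of $\Sp(\Z)$ lifts to a subgroup $G$ with $G\cap\T=1$.
\end{rem}

\section{Perron's conjecture for finite type invariants}\label{sec_ft}

In this section we first recall the LMO invariant. Next we show that, once the $\theta$-graph is discarded, it is preserved modulo $d$ by $d$-th powers of Dehn twists. Finally we combine this with Theorem \ref{thm_perron}.

\subsection{The LMO invariant}

Let $\J$ be the completed $\Q$-algebra of trivalent Jacobi diagrams modulo the AS and IHX relations. The product is the disjoint union and the degree is half the number of vertices. The degree one part is spanned by the graph $\theta$. Denote by $\J_n$ the quotient of $\J$ by the terms of degree $>n$, and by $\Lambda_n\subset\J_n$ the subring of integer combinations of diagrams. It is finitely generated as an abelian group.

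We use the LMO invariant $Z(M)\in\J$ of a rational homology sphere \cite{LMO} in the normalization of the \AA rhus integral \cite{aar}, as in \cite[Sections 1.1 and 2.2]{BL}. Let $M=S^3_L$ be the result of surgery on a framed link $L$ with set of components $X$, linking matrix $(l_{xy})$ and signature $\varsigma(L)$. Let $\check Z(L)$ be the Kontsevich integral of $L$, multiplied on each component by the value $\nu$ of the unknot, with the components cut open at base points. Let $\chi$ be the symmetrization isomorphism from uni-trivalent diagrams with legs colored by $X$ to diagrams on intervals indexed by $X$. Then
\begin{equation}\label{eq_Y}
Y(L)=\exp\Big(-\frac12\sum_{x,y}l_{xy}s_{xy}\Big)\sqcup\chi^{-1}\check Z(L)
\end{equation}
involves no struts. Here the strut $s_{xy}$ is a single edge with ends colored $x$ and $y$.

Let $(l^{xy})$ be the inverse of the linking matrix. Define $I(L)\in\J$ by summing, for each diagram of $Y(L)$, over all the ways of gluing its legs in pairs, where a pair colored $x,y$ contributes the factor $-l^{xy}$. The invariant $Z(M)$ is $I(L)$ normalized by the values on the $\pm1$-framed unknots. By D. Bar-Natan and R. Lawrence \cite{BL}, these values are $\varpi^{-1}e^{\mp\theta/16}$, where $\varpi=\langle\Omega,\Omega\rangle\in\J$ is a fixed series with constant term $1$. Thus
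\begin{equation}\label{eq_LMO}
Z(S^3_L)=\varpi^{|X|}\,e^{\varsigma(L)\theta/16}\,I(L).
\end{equation}

\begin{teo}[T. Le \cite{le}]\label{teo_le}
The map $W\mapsto W\circ Z$ is an isomorphism from the dual of $\J_n$ onto the space of finite type invariants $\mathcal S^3\to\Q$ of degree $\leq n$, that is, of order $\leq3n$ in the sense of Ohtsuki.
\end{teo}

\begin{defi}\label{def_flat}
Let $p:\J\to\J$ be the algebra endomorphism that kills the diagrams having a component of degree one and fixes the others. Set $Z^\flat=p\circ Z$ and, for $F=W\circ Z$, set $F^\flat=W\circ Z^\flat$.
\end{defi}

For $M\in\mathcal S^3$, the series $\log Z(M)$ consists of connected diagrams and its degree one term is $\pm\frac12\lambda(M)\theta$ \cite{LMO}. Hence
\begin{equation}\label{eq_flat}
Z(M)=e^{\pm\lambda(M)\theta/2}\,Z^\flat(M),
\end{equation}
which justifies the description of $F^\flat$ given in the introduction.

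\subsection{Congruent framings}

Say that two framed links are \emph{congruent modulo $d$} if they have the same underlying link and their framings are congruent modulo $d$.

\begin{lema}\label{lem_link}
Let $\varphi\in\M$ and let $T_c$ be a Dehn twist. Then $S^3_\varphi$ and $S^3_{\varphi T_c^{\pm d}}$ are obtained by surgery on two framed links which are congruent modulo $d$.
\end{lema}

\begin{proof}
Push $c$ into the inner handlebody and frame it by the surface. This gives a framed knot $K\subset S^3_\varphi$, and $S^3_{\varphi T_c^{\pm d}}$ is obtained by surgery on $K$ with coefficient $1/d$ or $-1/d$ relative to this framing. Write $S^3_\varphi=S^3_{L_0}$ and isotope $K$ into the exterior of $L_0$. Let $L(t)$ be the union of $L_0$, the framed knot $K$, and a meridian of $K$ with framing $t$. By the slam-dunk move, $S^3_{L(t)}$ is the result of surgery on $K\subset S^3_\varphi$ with coefficient $-1/t$ relative to its framing. So $t=0$ gives $S^3_\varphi$, and one of $t=d$, $t=-d$ gives the other manifold.
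\end{proof}

Denote by $R\subset\Q$ the ring of fractions with denominator coprime to $d$, so that $R/dR=\Z/d$.

\begin{prop}\label{prop_cong}
For every $n\geq1$ there is an integer $N_1\geq1$ with the following property. Let $d\geq2$, and let $L,L'$ be framed links, congruent modulo $d$, such that $S^3_L$ is a $\Z/d$-homology sphere. Then, in $\J_n$,
$$N_1Z^\flat(S^3_L)\in R\Lambda_n\qquad\text{and}\qquad N_1\big(Z^\flat(S^3_{L'})-Z^\flat(S^3_L)\big)\in dR\Lambda_n.$$
\end{prop}

\begin{proof}
A diagram without struts and with at most $2n$ trivalent vertices has at most $6n$ legs, hence degree at most $4n$. So the image of $I(L)$ in $\J_n$ only depends on $Y(L)$ up to degree $4n$, and we truncate there all series with legs. We write $y=O(1)$, respectively $y=O(d)$, if $Cy$ is a combination of diagrams with coefficients in $R$, respectively $dR$, for some integer $C\geq1$ which \emph{depends only on $n$}.

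\textbf{1) The Kontsevich integral.} Compute $\check Z(L)$ with a fixed rational associator. It is obtained by doubling and reversing strands, juxtaposing and composing, from finitely many fixed series: the associator and its inverse, the values of the crossings, and $\nu^{1/2}$. Choose $C_0\geq1$ so that, for each of these series and each $j\leq4n$, the product of $C_0^j$ and the degree $j$ part is an integer combination of diagrams. This property is preserved by the operations above. Therefore $\check Z(L)=O(1)$.

If the framing of the component $x$ changes by $t_x\in d\Z$, then
$$\check Z(L')=\check Z(L)\exp\Big(\frac12\sum_xt_xc_x\Big),$$
where $c_x$ is an isolated chord on $x$. The truncated exponential is $1+O(d)$, with $C=2^{4n}(4n)!$. Hence $\check Z(L')-\check Z(L)=O(d)$.

\textbf{2) Removing the struts.} A diagram of degree $\leq4n$ touches at most $8n$ intervals. Up to relabeling the intervals and forgetting the untouched ones, there are finitely many such diagrams. So their images under $\chi^{-1}$ have a common denominator independent of $X$, and $\chi^{-1}$ preserves both estimates. The exponential in \eqref{eq_Y} is $O(1)$, and it changes by $O(d)$ from $L$ to $L'$. Therefore
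$$Y(L)=O(1),\qquad Y(L')-Y(L)=O(d).$$
The AS and IHX relations preserve the number of struts, so these estimates hold with combinations of diagrams without struts.

\textbf{3) Gluing the legs.} The linking matrices of $L$ and $L'$ are congruent modulo $d$, and their determinants are coprime to $d$. So their inverses have entries in $R$ and are congruent modulo $dR$. The coefficients introduced by gluing legs are integer polynomials in these entries. Hence $I(L)=O(1)$ and $I(L')-I(L)=O(d)$ in $\J_n$.

\textbf{4) Normalization.} In $\J_n$ we have $\varpi^{|X|}=\sum_{j\leq n}\binom{|X|}{j}(\varpi-1)^j=O(1)$. Since $p(\theta)=0$, formula \eqref{eq_LMO} gives
$$Z^\flat(S^3_L)=p\big(\varpi^{|X|}I(L)\big),$$
and the same holds for $L'$ with the same set $X$. As $p$ preserves $\Lambda_n$, the result follows from 3).
\end{proof}

\subsection{The invariants with Perron's property}

\begin{proof}[Proof of Theorem \ref{thm_ft}]
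By Theorem \ref{teo_le}, the elements $Z(M)$ with $M\in\mathcal S^3$ span $\J_n$ over $\Q$. Hence there is $N_2\geq1$ such that $N_2\Lambda_n$ lies in the subgroup that they generate. If $F=W\circ Z$ is integer-valued, it follows that $N_2W(\Lambda_n)\subset\Z$. Set $N=N_1N_2$.

\textbf{(i)} By Proposition \ref{prop_cong}, $NW(Z^\flat(M))\in R$ for every $\Z/d$-homology sphere $M$. If $M\in\mathcal S^3$ this holds for all $d$, so $NF^\flat(M)\in\Z$. Define an invariant
$$\gamma:\mathcal S^3[d]\longrightarrow R/dR=\Z/d,\qquad\gamma(M)=NW(Z^\flat(M))\bmod dR.$$
By Lemma \ref{lem_link} and Proposition \ref{prop_cong}, $\gamma(S^3_{\varphi T_c^{\pm d}})=\gamma(S^3_\varphi)$ for all $\varphi\in\M[d]$. By induction on the number of factors of $m\in\D[d]$, we get $\gamma(S^3_{fm})=\gamma(S^3_f)=NF^\flat(S^3_f)\bmod d$.

\textbf{(ii)} Let $M\in\mathcal S^3$, and write $M=S^3_f$ with $f\in\T$ and $g\geq2$. By Theorem \ref{thm_perron}, $f=f'm$ with $f'\in\T$, $m\in\D[d]$ and $\lambda(f')=0$. Set $M'=S^3_{f'}$. An invariant with Perron's property at level $d$ takes congruent values on $M$ and $M'$, as one sees from the two factorizations $f\cdot1=f'm$. This applies to $F$ by hypothesis and to $NF^\flat$ by (i). Moreover $F(M')=F^\flat(M')$ by \eqref{eq_flat}. Therefore
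$$NF(M)\equiv NF(M')=NF^\flat(M')\equiv NF^\flat(M)\pmod d.$$

Conversely, if $NF\equiv NF^\flat\pmod d$, then $NF$ has Perron's property at level $d$ by (i), and so does $F$ when $N$ is invertible modulo $d$. Finally, if $F(M)\neq F^\flat(M)$ for some $M$, then by (ii) every level at which $F$ has the property divides the non-zero integer $NF(M)-NF^\flat(M)$.
\end{proof}

\begin{exe}
The Ohtsuki series $1+6\lambda(q-1)+\lambda_2(q-1)^2+\cdots$ is obtained from $Z$ by the graded multiplicative $\mathfrak{sl}_2$ weight system, with $q=e^h$ (see \cite{KLO}). The coefficient of $h^2$ in its logarithm is $\lambda_2+3\lambda-18\lambda^2$, which is therefore a coefficient of degree two of $\log Z$. Hence
$$\lambda_2^\flat=\lambda_2+3\lambda-18\lambda^2.$$
This invariant has Perron's property at all levels coprime to a fixed integer, while $\lambda_2$ has it at only finitely many levels. It is the invariant shown in \cite{PR2} to vanish on $\M(5)$.
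\end{exe}

\section{The (mod $d$) Torelli group}\label{sec_level}

The commutator subgroup of $\M[d]$ is large. So, for every $d\geq2$, Theorem \ref{thm_large} provides an element
\begin{equation}\label{eq_h}
h\in[\M[d],\M[d]]\cap\M(2)\qquad\text{with}\quad\lambda(h)=1.
\end{equation}
Recall that the Rohlin invariant $\lambda\bmod2$ is a homomorphism on $\T$. By \eqref{eq_h}, it does not extend to a homomorphism on $\M[d]$. In this section we draw two consequences.

\subsection{The abelianization}

Let $g\geq3$, let $d$ be even, and set $Y=H_1(\T;\Z)$. Denote by $K$ the kernel of $Y\to H_1(\M[d];\Z)$; it is an $\Sp(\Z)$-submodule. Let $a_i,b_i$ be a symplectic basis of $H$. We use the following known facts.

\begin{enumerate}[i)]
\item (D. Johnson \cite{john}.) The Birman--Craggs--Johnson homomorphism $\sigma$ and the Johnson homomorphism $\tau$ give an equivariant injection $Y\to\B_3\oplus\Lambda^3H$, where the action on $\B_3$ factors through $\Sp(\Z/2)$. The map $\tau$ is onto, and $\sigma$ identifies its kernel with $\B_2$. The orbit of $a_1\wedge a_2\wedge b_2$ spans $\Lambda^3H$.
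\item (M. Sato \cite{sato}; see also \cite{put}.) The reduction of $\tau$ modulo $d$ extends to $\M[d]$, so that $\tau(K)\subset d\Lambda^3H$. Moreover $K\cap\B_2\subset\B_0\cong\Z/2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_ab}]
The extension $1\to\T\to\M[d]\to\Sp(\Z,d)\to1$ gives the exact sequence of the statement with $Y/K$ as its first term. As an abelian group $Y\cong\B_2\oplus\Lambda^3H$, and $d\B_2=0$. So it is enough to show that $K=\B_0+dY$.

Choose $x,y\in Y$ with $\tau(x)=b_1\wedge a_2\wedge b_2$ and $\tau(y)=a_1\wedge a_2\wedge b_2$. Let $\phi\in\M[d]$ be the $d$-th power of a Dehn twist along a curve of class $a_1$. The element $\phi x-x\in K$ has image $0$ under $\sigma$ and $\pm d\tau(y)$ under $\tau$, so it equals $\pm dy$. The orbit of $y$ together with $\B_2$ spans $Y$. Hence $dY\subset K$.

By ii), $K\subset\B_2+dY$. Therefore $K=(K\cap\B_2)+dY$, with $K\cap\B_2\subset\B_0$. Finally, the class in $Y$ of the element $h$ of \eqref{eq_h} lies in $K\cap\B_2$, and it is non-zero because its Rohlin invariant is non-zero. Thus $K\cap\B_2=\B_0$.
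\end{proof}

\subsection{From trivial cocycles to invariants}

Let $\mathcal A_{g,1}$ and $\mathcal B_{g,1}$ be the subgroups of $\M$ that extend to the outer and to the inner handlebody. Let $\mathcal{AB}_{g,1}$ be their intersection, and $\mathcal A_{g,1}[d]$, $\mathcal B_{g,1}[d]$ their intersections with $\M[d]$. Fix an abelian group $A$, with $d$-torsion subgroup $A_d$. As in \cite{riba}, consider a family $(C_g)_{g\geq4}$ of $A$-valued $2$-cocycles on the groups $\M[d]$ such that:
\begin{enumerate}[(1)]
\item $C_{g+1}$ restricts to $C_g$;
\item $C_g$ is invariant under conjugation by $\mathcal{AB}_{g,1}$;
\item $C_g(\phi,\psi)=0$ whenever $\phi\in\mathcal A_{g,1}[d]$ or $\psi\in\mathcal B_{g,1}[d]$.
\end{enumerate}
If $C_g=\delta q$, its \emph{torsor} is the class of $\phi\mapsto\phi\cdot q-q$ in $H^1(\mathcal{AB}_{g,1};\Hom(\M[d],A))$. It vanishes exactly when $C_g$ has an $\mathcal{AB}_{g,1}$-invariant trivialization. The next result is proved in \cite{riba,PR1} for $4\nmid d$. Only the first step of the proof is new.

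\begin{cor}
Let $d\geq3$ be any integer. There is an invariant $F:\mathcal S^3[d]\to A$ such that the functions $F_g(\varphi)=F(S^3_\varphi)$ satisfy $\delta F_g=C_g$ if and only if all the classes $[C_g]\in H^2(\M[d];A)$ and all the torsors are trivial. In that case $A_d$ acts freely and transitively on the set of such invariants.
\end{cor}

\begin{proof}
Let $u:\M[d]\to A$ be an $\mathcal{AB}_{g,1}$-invariant homomorphism. By \cite[Lemma 2.3.5 and Proposition 2.3.1]{riba}, its restriction to $\T$ is $f\mapsto\lambda(f)x$ for some $x\in A_2$. Evaluating on the element $h$ of \eqref{eq_h} gives $x=0$. So $u$ factors through $\Sp(\Z,d)$.

By \cite[Proposition 5.2.2 and Lemmas 5.2.1, 5.2.5]{riba}, for every $d$ the invariant homomorphisms $\Sp(\Z,d)\to A$ form a group isomorphic to $A_d$, compatibly with stabilization. Hence $A_d$ acts freely and transitively on the set $\mathcal Q_g$ of invariant trivializations of $C_g$, when this set is non-empty.

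The conditions of the statement say that every $\mathcal Q_g$ is non-empty, and they are clearly necessary. If they hold, the restriction maps $\mathcal Q_{g+1}\to\mathcal Q_g$ are $A_d$-equivariant, hence bijective. So each element of $\mathcal Q_4$ extends to a unique compatible family $(F_g)$. By (3), the restrictions of $F_g$ to $\mathcal A_{g,1}[d]$ and $\mathcal B_{g,1}[d]$ are invariant homomorphisms, and these vanish for all $d\geq3$ by \cite[Lemma 5.2.4]{riba}. By (3) again, $F_g$ is constant on the double cosets of these two subgroups. Stabilization, these double cosets and conjugation by $\mathcal{AB}_{g,1}$ generate the relation of defining the same manifold \cite[Section 3.4]{riba}. Therefore $(F_g)$ defines an invariant.
\end{proof}

\end{document}
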